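\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,fullpage,tikz}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{axiom}[equation]{Axiom}
\newtheorem{construction}[equation]{Construction}
\newtheorem{nota}[equation]{Notation}
\newtheorem{facts}[equation]{Facts}
\newtheorem{ex}[equation]{Example}
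\newtheorem{rem}[equation]{Remark}

\title{Haag duality for topological order in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naaijkens, Penneys, and Wallick derived Haag duality from an axiom relating the boundary algebras on the two sides of a cut.
We show that in three dimensions, translation invariance can take the place of such an axiom.
Every periodic pure state on $\bbZ^3$ whose mutual information decays sufficiently fast satisfies approximate Haag duality for pointed convex cones, and exact Haag duality for circular cones of all but countably many opening angles.
This covers every periodic commuting projector model with a unique frustration-free state, including the fracton models, and all states in their phases.
The theorem also holds for stationary random states.
In that generality the dimension is optimal: we construct a stationary commuting projector model on $\bbZ^4$ with zero correlation length for which approximate Haag duality fails.
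\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operator algebraic theory of topological order starts from a pure state $\omega$ of a quantum spin system and the von Neumann algebras $\cA(\Lambda)$ that cones $\Lambda$ generate in its GNS representation.
To fuse and braid superselection sectors, one needs \emph{Haag duality} $\cA(\Lambda^c)'=\cA(\Lambda)$, or an approximate version of it \cite{Oga22,BBC25}.
The same condition expresses the uniqueness of purifications \cite{vLSW26}.

For topologically ordered states, proofs of Haag duality have relied on detailed information about the state.
In the plane, it is known for abelian quantum doubles \cite{Naa12,FN15}, for string-nets \cite{OPR25}, and under the entanglement bootstrap axioms \cite{KO26}.
The article \cite{NPW26} works in any dimension with the local topological order (LTO) axioms of \cite{JNPW25}.
It adds a Haag duality axiom for boundary algebras and two conditions on supports, which are then checked model by model.
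Liu and van Luijk \cite{LvL26} characterize Haag duality by the vanishing of a conditional mutual information, and deduce it when entropies are an area term plus a topological constant up to $o(1)$.
Fracton models \cite{Haa11,VHF16} do not have entropies of this form \cite{SL18}, and we know of no earlier proof of Haag duality for them.
Some hypothesis beyond a gap is needed: Wallick and Wilming \cite{WW26} showed that one pinned nonabelian anyon destroys even approximate Haag duality in a commuting projector model.

In this article, we show that in three dimensions it is enough to assume homogeneity and decay of correlations.
The decay condition can be summarized as follows; see Axiom \ref{ax:MI} for the precise statement.
\begin{itemize}
\item
There is a non-increasing function $F$ with $\int_0^\infty tF(t)\,dt<\infty$ such that the mutual information between a convex region $X$ and a region $Y$ separated from it obeys
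\[
I(X:Y)\leq \sum_{x\in X}F(d(x,Y)).
\]
\end{itemize}
We call a state \emph{homogeneous} if it is periodic or, more generally, random with periodic mean entropy.
For cones with apex $0$, we write $K\Subset K'$ if $K\setminus\{0\}$ lies in the interior of $K'$.
A \emph{pointed} cone is a nonzero closed convex cone containing no line.

\begin{thmalpha}\label{thm:Main}
Let $\omega$ be a homogeneous pure state of a quantum spin system on $\bbZ^3$ satisfying \ref{MI}.
Then the following hold (almost surely, if $\omega$ is random).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main:approx}
If $K$ is a pointed cone and $K\Subset K'$, then $\cA(K^c)'\subseteq\cA(K')$.
\item\label{main:exact}
Fix an apex and an axis, and let $\Lambda_\theta$ be the circular cone of half-angle $\theta\in(0,\pi)$.
Then $\cA(\Lambda_\theta^c)'\subseteq\cA(\Lambda_{\theta'})$ whenever $\theta<\theta'$, and $\cA(\Lambda_\theta^c)'=\cA(\Lambda_\theta)$ for all but countably many $\theta$.
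\end{enumerate}
\end{thmalpha}

We refer to \ref{main:approx} as \emph{approximate Haag duality}.
In the plane, this kind of inclusion is equivalent to Ogata's condition by \cite[Thm.~2.5]{LvLN26}.
The passage from \ref{main:approx} to \ref{main:exact} is taken from that article, whose examples also show that exceptional cones occur.

\begin{coralpha}\label{cor:Models}
The conclusions of Theorem \ref{thm:Main} hold for:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cor:commuting}
the frustration-free state of any periodic finite range commuting projector Hamiltonian on $\bbZ^3$ which has exactly one such state;
\item\label{cor:LTO}
the canonical state of any periodic LTO on a quantum spin system on $\bbZ^3$ for which \textup{(LTO1)} holds for convex regions;
\item\label{cor:phase}
any state obtained from one of these by a quasi-local automorphism.
\end{enumerate}
In cases \ref{cor:commuting} and \ref{cor:LTO}, the inclusion $\cA(K)\subset\cA(K')$ is split whenever $K$ is pointed and $K\Subset K'$.
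\end{coralpha}

Case \ref{cor:commuting} contains Haah's cubic code, the X-cube model, Walker--Wang models, and finite gauge theories, and it requires no description of their excitations.
Case \ref{cor:LTO} uses only the first of the four LTO axioms, and none of the additional hypotheses of \cite{NPW26}.

Our second theorem shows that the dimension in Theorem \ref{thm:Main} cannot be raised.

\begin{thmalpha}\label{thm:Four}
There is a stationary random commuting projector Hamiltonian on $\bbZ^4$, with bounded range and local dimension, such that every sample has a unique frustration-free state.
This state is pure, homogeneous, and satisfies \ref{MI} with $F=0$.
Nevertheless, for every sample and every cone $K\subset\bbH\coloneqq\{x_4\geq0\}$ with $e_4$ in its interior, $\cA(K^c)'\not\subseteq\cA(\bbH)$.
\end{thmalpha}
\providecommand{\bbH}{\mathbb H}

The proof of Theorem \ref{thm:Main} compares two estimates.
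If duality fails, a conditional mutual information attached to a neighborhood of the apex is bounded away from zero.
Translating the apex along the axis shows that the tip of the cone up to height $R$, which we call a \emph{cap}, carries at least $cR$ of this quantity.
This count is in the spirit of Burton and Keane \cite{BK89}.
The main work is to show that the cap carries only $o(R)$.
The entropies involved have size $R^2$, and terms of order $R$ are really present, for instance in a stack of toric codes.
We therefore hang $N^2$ caps from one plane and bound their total contribution by the perimeter $O(NR)$, up to a small error per cap.
We then isolate one cap by cutting along straight lines.
These cuts are cheap because the mutual information per unit length across a line is a bounded monotone function of the width considered.
The use of lines was suggested by the monotone sets of Cheeger and Kleiner \cite{CK10}.

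Two questions are left open.
We do not show that a spectral gap alone implies \ref{MI}, which is a form of the area law, and the example in Theorem \ref{thm:Four} is stationary but not periodic.

\section{Background}

We work with a quantum spin system $\fA=\bigotimes_{\bbZ^d}M_q(\bbC)$.
Subsets of $\bbR^d$ are identified with the sets of sites they contain.
Thus $|X|$ counts sites, sums over $X$ run over sites, and $d(x,Y)$ is the distance from $x$ to the sites of $Y$.
For a state $\omega$ with GNS vector $\Omega\in H$, we suppress the representation and put $\cA(X)\coloneqq\fA(X)''$.

\subsection{Entropy}

Let $S(X)$ be the von Neumann entropy of a bounded region, using the natural logarithm.
Juxtaposition denotes disjoint union.
Besides the usual quantities $S(X|Y)$, $I(X:Y)$, and $I(X:Y|Z)$, we use
\[
\Delta(B,C,D)\coloneqq S(C|B)+S(C|D),
\]
the combination appearing in the entanglement bootstrap axiom A1 \cite{SKK20}.
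For a bounded region $V$, we have $H=H_V\otimes H_{E(V)}$, and the vector $\Omega$ makes $E(V)$ a purifying system for $V$.
The marginal on $E(V)$ has finite rank.

\begin{facts}
The following are standard consequences of strong subadditivity and purification.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:chain}
$I(X:Y|Z)$ is non-negative, increases with $X$ and $Y$, and satisfies the chain rule $I(XX':Y|Z)=I(X:Y|Z)+I(X':Y|XZ)$.
In particular, $I(X:Y|Z)\leq I(XZ:Y)$.
\item\label{S:site}
Adding a site to $X$ increases $I(X:Y)$ by at most $2\log q$.
\item\label{S:pure}
With $E=E(BCD)$, we have $\Delta(B,C,D)=I(C:E|B)=I(C:E|D)\geq 0$.
\end{enumerate}
\end{facts}

\begin{defn}
A \emph{random pure state} is a weak*-measurable family of pure states $\omega_\xi$ indexed by a probability space.
For such a family, $S$, $I$, and $\Delta$ denote averages over $\xi$, and \ref{S:chain}--\ref{S:pure} remain valid.
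The family is \emph{homogeneous} if $S(X+a)=S(X)$ for all finite $X\subset\bbZ^d$ and all $a$ in a finite index subgroup of $\bbZ^d$.
A single periodic pure state is a special case.
\end{defn}

\subsection{Decay of mutual information}

\begin{axiom}\label{ax:MI}
Our hypothesis on correlations is the following.
\begin{enumerate}[label=\textup{(MI)}]
\item\label{MI}
There are $s\geq0$ and a non-increasing $F:[0,\infty)\to[0,\infty)$ with $\int_0^\infty tF(t)\,dt<\infty$ such that
$I(X:Y)\leq\sum_{x\in X}F(d(x,Y))$
whenever $X$ is bounded and convex, $Y$ is finite, and $d(X,Y)>s$.
\end{enumerate}
If this holds with $F=0$, we say the state has \emph{zero correlation length}.
\end{axiom}

\begin{lem}\label{lem:Purifier}
Suppose a (random) pure state satisfies \ref{MI}.
If $X$ is convex, $V\supset X$ is bounded, and $d(X,V^c)>s$, then
$I(X:E(V))\leq\sum_{x\in X}F(d(x,V^c))$.
\end{lem}
\begin{proof}
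By purity, $B(H_{E(V)})=\fA(V)'=\cA(V^c)$.
The martingale theorem for relative entropy \cite[Cor.~5.12]{OP93} shows that $I(X:Y)$ increases to $I(X:E(V))$ as finite sets $Y$ increase to $V^c$.
For random states, use monotone convergence to take the average.
\end{proof}

\begin{ex}\label{ex:Commuting}
Let $(h_j)$ be a locally finite family of commuting projections whose supports have diameter at most $s$.
Suppose $\omega$ is the only state with $\omega(h_j)=1$ for all $j$.
Such states form a face of the state space, so $\omega$ is pure.
By irreducibility, $\Omega$ spans the joint fixed space of the $h_j$.

Let $a\in\fA(X)$ and $b\in\fA(Y)$ with $X,Y$ finite and $d(X,Y)>s$.
Let $P$ be the product of those $h_j$ whose supports meet $X$.
Every $h_j$ fixes $Pa\Omega$, so $Pa\Omega=\omega(a)\Omega$.
Since $P$ commutes with $b$,
\[
\omega(ba)=\langle\Omega,bPa\Omega\rangle=\omega(a)\omega(b).
\]
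Hence $\omega$ has zero correlation length.
Uniqueness of $\omega$ follows from the axiom (LTO1) of \cite{JNPW25} for boxes.
For a stabilizer code, it holds as soon as every finitely supported Pauli operator commuting with the stabilizers is, up to a phase, a product of them.
\end{ex}

\begin{ex}\label{ex:LTO}
Let $(\fA,p)$ be an LTO, whose projections need not come from commuting terms.
By \emph{(LTO1) for convex regions} we mean that every bounded convex $X$ lies in a region $\widehat X$, contained in the $s$-neighborhood of $X$, with $p_{\widehat X}\fA(X)p_{\widehat X}=\bbC p_{\widehat X}$.
The canonical state $\psi$ is pure and satisfies $\psi(p_{\widehat X})=1$ \cite[\S2.3]{JNPW25}.
For $a\in\fA(X)$ and $b$ supported outside $\widehat X$,
\[
\psi(ab)=\psi(p_{\widehat X}ap_{\widehat X}b)=\psi(a)\psi(b).
\]
Thus $\psi$ has zero correlation length.
\end{ex}

\subsection{An entropic criterion}

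The next lemma is a two-region version of one direction of the criterion in \cite{LvL26}, and like that result it is proved with a recovery map.
We use the theorem of Fawzi and Renner \cite{FR15} in the following form: for a finite dimensional state $\rho_{CBE}$, there is a channel $\mathcal R$ from $B$ to $BE$ with
$\|\rho_{CBE}-(\id\otimes\mathcal R)(\rho_{CB})\|_1\leq2\sqrt{I(C:E|B)}$.

\begin{lem}\label{lem:Criterion}
Let $\omega$ be a state and $K\subseteq K'$.
Suppose that for every finite $C$ and every $\delta>0$, there are disjoint finite sets $B\subset K'\setminus C$ and $D\subset K^c\setminus C$ with $\Delta(B,C,D)<\delta$.
Then $\cA(K^c)'\subseteq\cA(K')$.
\end{lem}
\begin{proof}
Let $x\in\cA(K^c)'$ with $\|x\|\leq1$.
Take $B,C,D$ as in the statement, and put $E=E(BCD)$.
Apply the Fawzi--Renner theorem with $E$ cut down to the support of its marginal.
The dual of $\mathcal R$, preceded by compression to this support, is a unital completely positive map $\Phi:B(H_B\otimes H_E)\to\fA(B)$.

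Since $x$ commutes with $\fA(D)$, it lies in $\fA(C)\otimes B(H_B\otimes H_E)$.
Put $y\coloneqq(\id\otimes\Phi)(x)\in\fA(CB)$, so $\|y\|\leq1$.
The map $\id\otimes\Phi$ is $\fA(C)$-bimodular.
Hence $y$ commutes with $\fA(C\setminus K)$, which gives $y\in\fA(K')$.
Bimodularity and \ref{S:pure} also give
\[
|\langle a\Omega,(x-y)b\Omega\rangle|\leq2\sqrt\delta\,\|a\|\|b\|
\qquad\qquad\forall\,a,b\in\fA(C).
\]
As $C$ exhausts the lattice and $\delta\to0$, the operators $y$ converge weakly to $x$.
\end{proof}

Finitely many sites never affect such an inclusion, cf.~\cite[Lem.~2.2]{LvLN26}.

\begin{lem}\label{lem:Finite}
Suppose $\cA(K^c)'\subseteq\cA(K')$.
If $\Lambda\subseteq\Lambda'$ and the set $G\coloneqq(\Lambda\setminus K)\cup(K'\setminus\Lambda')$ is finite, then $\cA(\Lambda^c)'\subseteq\cA(\Lambda')$.
\end{lem}
\begin{proof}
Expand $x\in\cA(\Lambda^c)'$ in matrix units of $\fA(G)$, with coefficients in $\fA(G)'$.
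The coefficients commute with $\fA(\Lambda^c\cup G)\supseteq\fA(K^c)$, so $x\in\cA(K'\cup G)\subseteq\cA(\Lambda'\cup G)$.
Averaging over the unitary group of $\fA(G\setminus\Lambda')$ fixes $x$ and maps $\cA(\Lambda'\cup G)$ into $\cA(\Lambda')$.
\end{proof}

\section{The entropy of a cap}\label{sec:Cap}

Throughout this section, $\omega$ is as in Theorem \ref{thm:Main}, $K$ is pointed, and $K\Subset K'$.
Enlarging $K$ or shrinking $K'$ only strengthens the inclusion to be proved, so we may put the pair in a convenient form.

\begin{nota}\label{nota:Normal}
Enlarge $K$ so that it has interior points.
Choose an integral linear functional which is positive on $K\setminus\{0\}$.
Take two independent periods of $S$ in its kernel and a third period in the interior of $K$, and use them as a basis $e_1,e_2,e_3$.
We write points as $(w,z)\in\bbR^2\times\bbR$ and use the Euclidean metric of these coordinates.
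The sites now form a lattice containing $\bbZ^3$, and $S$ is $\bbZ^3$-invariant.
Axiom \ref{MI} still holds after rescaling $s$ and the argument of $F$.

The section $K\cap\{z=1\}$ is compact and convex, with $w=0$ in its interior.
It lies in the interior of a rational convex polygon which is itself in the interior of $K'$.
Write this polygon as
\[
Q=\{w:\langle\nu_i,w\rangle\leq h_i,\ 1\leq i\leq k\},
\]
with one inequality for each side, $\nu_i\in\bbZ^2$ primitive, and $h_i>0$ rational.
Put $\|w\|_Q\coloneqq\max_i\langle\nu_i,w\rangle/h_i$.
For $\kappa<1$ close enough to $1$, we may replace our cones by
\[
K=\{\|w\|_Q\leq\kappa z\},
\qquad\qquad
K'=\{\|w\|_Q\leq\kappa^{-2}z\}.
\]
The scale $R$ will range over positive integers with $Rh_i\in\bbZ$ for all $i$.
The \emph{cap} of height $R$ is
\[
T\coloneqq(K-Re_3)\cap\{z<0\}.
\]
It hangs below the polygon $\kappa RQ$ in the plane $z=0$.
\end{nota}

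\begin{prop}\label{prop:Cap}
For every $\eps>0$ there is a constant $c_0$ with the following property.
For all large $R$, there are finite sets
\[
B_*\subset\{\|w\|_Q\leq R+c_0,\ z\geq-c_0\}
\qquad\text{and}\qquad
D_*\subset\{z<0\}
\]
such that $B_*,T,D_*$ are pairwise disjoint and $\Delta(B_*,T,D_*)\leq\eps R$.
\end{prop}

The proof occupies the rest of the section.
It involves a slope $\mu$ depending only on $Q$ and $\kappa$, and three parameters $r,N,\rho$, which are chosen in this order before $R\to\infty$.

\subsection{Mutual information across a line}

Fix $r,\mu>0$ and a line $\ell=\{z=0,\ \langle\nu,w\rangle=b\}$, where $\nu\in\bbZ^2$ is primitive and $b\in\bbZ$.
Let $y$ be the signed distance from $w$ to $\ell$.
Let $t$ be the coordinate along $\ell$, normalized so that the points of $\ell\cap\bbZ^3$ are those with $t\in\bbZ$.
For $\sigma>0$ and an integer $L>0$, consider the two halves of a prism with bow-tie cross-section:
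\begin{align*}
W^+(\sigma,L)&\coloneqq\{0<y\leq\sigma,\ |z|\leq r+\mu|y|,\ -L\leq t<L\},\\
W^-(\sigma,L)&\coloneqq\{-\sigma\leq y\leq0,\ |z|\leq r+\mu|y|,\ -L\leq t<L\}.
\end{align*}
Set $J(\sigma,L)\coloneqq I(W^+(\sigma,L):W^-(\sigma,L))$.
By homogeneity, $J$ does not depend on $b$ or on the origin of $t$.

\begin{lem}\label{lem:Line}
For every $\eps>0$, there is a $\rho>0$ such that $J(L,L)-J(\rho,L)\leq\eps L$ for all large $L$.
\end{lem}
\begin{proof}
For fixed $\sigma$, each of the three entropies in $J(\sigma,L)$ is subadditive in $L$.
Hence
\[
m(\sigma)\coloneqq\lim_{L\to\infty}\frac{J(\sigma,L)}{2L}
\]
exists, and it increases with $\sigma$.
Remove from $W^+(\sigma,L)$ the $O(L)$ sites with $y\leq s$.
What remains is convex, and it has $O((j+1)L)$ sites with $j\leq y<j+1$, each at distance at least $j$ from $W^-(\sigma,L)$.
By \ref{S:site} and \ref{MI},
\[
m(\sigma)=O\Big(1+\sum_j(j+1)F(j)\Big)
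\]
uniformly in $\sigma$.
So $m_\infty\coloneqq\sup_\sigma m(\sigma)$ is finite, and it suffices to prove that
\begin{equation}\label{eq:Wide}
\limsup_{L\to\infty}\frac{J(L,L)}{2L}\leq m_\infty.
\end{equation}

Fix $\eta>0$ and put $g=\lceil\eta L\rceil$.
Let $X_j$ and $Y_j$ be the translates of $W^+(L,L)$ and $W^-(L,L)$ by $j(2L+g)$ in the coordinate $t$, for $j\geq 1$.
The block $X_jY_j$ lies in a box of cross-section $O(L^2)$ which begins $g$ units after the preceding blocks end.
For large $L$, \ref{MI} gives
\[
I(X_jY_j:X_{<j}Y_{<j})\leq O(L^2)\sum_{i\geq g}F(i)\leq\frac{O(L^2)}{g}\sum_{i\geq g}iF(i)=o(L),
\]
uniformly in $j$.
For any four disjoint sets,
\begin{align*}
I(XX':YY')&=I(X:Y)+I(X':Y')+I(XY:X'Y')-I(X:X')-I(Y:Y')\\
&\geq I(X:Y)+I(X':Y')-I(XY:X'Y').
\end{align*}
By induction, $I(X_{\leq n}:Y_{\leq n})\geq n(J(L,L)-o(L))$.
These $n$ blocks lie in a prism of width $\sigma=L$ and length $n(2L+g)$.
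Letting $n\to\infty$ yields
\[
J(L,L)-o(L)\leq(2L+g)m(L)\leq(2L+g)m_\infty.
\]
Since $\eta$ was arbitrary, \eqref{eq:Wide} follows.
\end{proof}

\subsection{Many caps on one plane}

\begin{construction}\label{con:Quilt}
Choose an integer $M$ exceeding $4\|w\|_\infty$ and $4|\langle\nu_i,w\rangle|$ for all $w\in Q$ and all $i$.
Given $N\geq 1$, let $\Sigma\subset\bbR^2$ be the square $\|w\|_\infty\leq(N+1)MR$, and place caps
\[
T_p\coloneqq T+p,\qquad\qquad p\in MR\cdot\{-N,\dots,N\}^2.
\]
Let $C$ be their disjoint union.
Let $\Gamma\subset\bbR^2$ be the union of the four lines bounding $\Sigma$ and of the $O(N)$ lines
$\langle\nu_i,w\rangle=R(h_i+jM)$, with $j\in\bbZ$, which meet $\Sigma$.
For fixed $N$, this is the dilate by $R$ of a fixed arrangement.
Write $\gamma(w)$ for the Euclidean distance from $w$ to $\Gamma$.

By the choice of $M$, $\Gamma$ contains the sides of each polygon $RQ+p$ and misses its interior.
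Hence there is a $\mu>0$, depending only on $Q$ and $\kappa$, such that $\gamma\geq R/\mu$ on every $\kappa RQ+p$.
In particular, $|z|\leq\mu\gamma(w)$ on $C$.
Define
\[
B\coloneqq\{(w,z):w\in\Sigma,\ |z|\leq r+\mu\gamma(w),\text{ and either }z\geq0\text{ or }\gamma(w)\leq\rho\}.
\]
Thus $B$ is a roof over $\Sigma$ which is pinched to constant thickness along $\Gamma$, where it also has small ridges below the plane.
It is disjoint from $C$ once $R>\mu\rho$.
A vertical section looks as follows.
\[
\begin{tikzpicture}
\fill[blue!20] (-5,0)--(-5,.72)--(-4,.12)--(-2.5,1.02)--(-1,.12)--(0,.72)--(1,.12)--(2.5,1.02)--(4,.12)--(5,.72)--(5,0)--cycle;
\foreach \x in {-4,-1,1,4}{
\fill[blue!20] (\x-.3,0)--(\x-.3,-.3)--(\x,-.12)--(\x+.3,-.3)--(\x+.3,0)--cycle;
\fill (\x,0) circle (.04);
\node at (\x,.42) {$\scriptstyle\Gamma$};}
\foreach \x in {-2.5,2.5}{
\fill[red!30] (\x-.85,0)--(\x,-.85)--(\x+.85,0)--cycle;}
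\draw[dashed] (-5,0)--(5,0) node[right]{$\scriptstyle z=0$};
\node at (-2.5,.45) {$B$};
\node at (-2.5,-.3) {$T_p$};
\node at (2.5,-.3) {$T_{p'}$};
\node at (0,-.7) {$D$};
\end{tikzpicture}
\]
For $w\in\Sigma$, let $u(w)\geq\gamma(w)$ be the distance from $w$ to $\partial\Sigma$.
This function is concave, so the sets
\[
P_j\coloneqq\{(w,z):w\in\Sigma,\ |z|\leq j(r+\mu u(w))\},\qquad\qquad j=1,2,3,
\]
are convex.
Observe that $B\cup C\subset P_1$.
Finally, put
\[
D\coloneqq(P_2\cap\{z<0\})\setminus(B\cup C),
\qquad\qquad
G\coloneqq(P_3\setminus P_2)\cap\{z<0\}.
\]
\end{construction}

The ridges are there to remove spurious conditional mutual information of the kind found in \cite{ZH16}, which can run along a flat boundary over any distance.

\begin{lem}\label{lem:Many}
There are constants $c_r$ and $\tau_r$, independent of $N,\rho,R$, with $\tau_r\to0$ as $r\to\infty$, such that for all large $r$ and all $R>\mu\rho$,
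\[
\Delta(B,C,D)\leq c_rNR+\tau_rN^2R.
\]
\end{lem}
\begin{proof}
Put $V=BCDG=B\cup(P_3\cap\{z<0\})$.
By \ref{S:chain} and \ref{S:pure},
\begin{equation}\label{eq:TwoTerms}
\Delta(B,C,D)=I(C:G|B)+\Delta(BG,C,D)\leq I(BC:G)+I(CD:E(V)).
\end{equation}
Below, $c>0$ denotes a small constant depending only on $\mu$.
We use the following two observations.
\begin{itemize}
\item
Since $u$ is $1$-Lipschitz, a point $(w,z)\in P_j$ is at distance at least $cu(w)$ from the complement of $P_{j+1}$, for $j=1,2$.
\item
The set $P_2$ has $O_r((n+1)NR)$ sites with $n\leq u<n+1$.
Therefore it has $O_r(NR)$ sites with $cu\leq s$, and the sum of $F(cu(w))$ over all its sites is $O_r(NR)$.
\end{itemize}
For the first term of \eqref{eq:TwoTerms}, enlarge $BC$ to $P_1$ and discard the sites with $cu\leq s$ using \ref{S:site}.
The remaining set is convex, so \ref{MI} gives $I(BC:G)=O_r(NR)$.

For the second term, enlarge $CD$ to $P_2\cap\{z<0\}$.
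At a cost of $O_r(NR)$, pass to the convex set $X\coloneqq P_2\cap\{z<0,\ cu>s\}$.
Let $x=(w,z)\in X$ and let $x'=(w',z')$ be a site outside $V$.
Either $x'\notin P_3$, in which case $|x-x'|\geq cu(w)$, or $z'>r+\mu\gamma(w')$.
In the latter case,
\[
|x-x'|\geq z'+|z|>r+|z|+\mu\gamma(w)-\mu|x-x'|,
\]
so $|x-x'|\geq c(r+|z|+\gamma(w))$.
When $cr>s$, Lemma \ref{lem:Purifier} applies and gives
\[
I(X:E(V))\leq\sum_{(w,z)\in X}F(cu(w))+\sum_{(w,z)\in X}F\big(c(r+|z|+\gamma(w))\big).
\]
The first sum is $O_r(NR)$.
For each of the $O(N)$ lines of $\Gamma\times\{0\}$, there are $O((n+1)NR)$ sites over $\Sigma$ at a distance in $[n,n+1)$ from it, with a constant independent of $r$.
So the second sum is at most $O(N^2R)\sum_n(n+1)F(c(r+n))$.
This series tends to $0$ as $r\to\infty$ by dominated convergence.
\end{proof}

\subsection{Cutting out one cap}

\begin{proof}[Proof of Proposition \ref{prop:Cap}]
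Order the caps, and let $C_{<p}$ and $C_{>p}$ be the unions of those before and after $T_p$.
Expanding $S(C|B)$ in increasing order and $S(C|D)$ in decreasing order gives
\[
\Delta(B,C,D)=\sum_p\Delta(BC_{<p},T_p,DC_{>p}).
\]
There are $(2N+1)^2$ terms.
By Lemma \ref{lem:Many}, we can fix $r$ and then $N$ so that, for every $\rho$ and every $R>\mu\rho$, some $p$ satisfies
\begin{equation}\label{eq:OneCap}
\Delta(BC_{<p},T_p,DC_{>p})\leq\eps R/2.
\end{equation}
It remains to shrink $BC_{<p}$.

Let $\ell_1,\dots,\ell_k$ be the lines through the sides of $RQ+p$.
Let $y_i$ be the signed distance to $\ell_i$, positive on the side away from the polygon.
Put
\[
Z_0\coloneqq BC_{<p},\qquad\qquad Z_i\coloneqq Z_{i-1}\cap\{y_i\leq\rho\}.
\]
Take $L=c_1R$, where the integer $c_1$ depends on $N$ and is so large that $\Sigma$ lies in $\{|y|<L,\ |t|<L\}$ for each $\ell_i$, with the origin of $t$ on the corresponding side of $RQ+p$.
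By Lemma \ref{lem:Line}, we can fix $\rho$ so that for each of the $k$ directions and all large $R$,
\begin{equation}\label{eq:Rho}
J(L,L)-J(\rho,L)\leq\frac{\eps R}{4k}.
\end{equation}
From now on, constants may depend on $r,N,\rho$, but not on $R$ or $p$.
We claim that
\begin{equation}\label{eq:Cut}
S(T_p|Z_i)-S(T_p|Z_{i-1})\leq\frac{\eps R}{4k}+o(R).
\end{equation}
Fix $i$, and write $\ell=\ell_i$, $y=y_i$, and $Z=Z_{i-1}T_p$.

\smallskip
\noindent\underline{Step 1: Reduction to the bow-tie.}
On $B\cup C$ we have $|z|\leq r+\mu\gamma(w)\leq r+\mu|y|$.
Hence $Z\subset W^+(L,L)\cup W^-(L,L)$.
Set
\[
Y=Z\cap\{y\leq0\},\quad
X_0=Z\cap\{0<y\leq\rho\},\quad
X_1=Z\cap\{y>\rho\},\quad
X_2=W^+(\rho,L)\setminus Z.
\]
Then $T_p\subset Y$ and $X_0X_2=W^+(\rho,L)$.
The left hand side of \eqref{eq:Cut} equals $I(T_p:X_1|Z_i)$, and by \ref{S:chain},
\[
I(T_p:X_1|Z_i)\leq I(Y:X_1|X_0)\leq I(Y:X_1X_2|X_0)\leq I(Z:X_2)+I(Y:X_1|W^+(\rho,L)).
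\]
Enlarging $Y$ to $W^-(L,L)$ and $X_1$ to $W^+(L,L)\setminus W^+(\rho,L)$ bounds the last term by
\[
I(W^-(L,L):W^+(L,L))-I(W^-(L,L):W^+(\rho,L))\leq J(L,L)-J(\rho,L).
\]
In view of \eqref{eq:Rho}, we need only show that $I(Z:X_2)=o(R)$.

\smallskip
\noindent\underline{Step 2: The missing part of the bow-tie.}
The set $Z$ lies over the convex polygon
\[
\Pi\coloneqq\Sigma\cap\{y_j\leq\rho\text{ for all }j<i\},
\]
and it contains every site of $B$ over $\Pi$.
Let $[t_-,t_+]$ be the segment in which $\ell$ meets $\Pi$.
Every other line of $\Gamma$, and every line used to define $\Pi$, is either parallel to $\ell$ at a distance of order $R$, or crosses $\ell$ at one of finitely many fixed angles.
This has two consequences for a site $(w,z)$ of $W^+(\rho,L)$.
\begin{itemize}
\item
Suppose $t\in[t_-,t_+]$, and $t$ is more than a certain constant away from $t_\pm$ and from the boundedly many crossings of $\ell$ with other lines of $\Gamma$.
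Then $w\in\Pi$ and $\gamma(w)=y\leq\rho$, so the site belongs to $Z$.
\item
If $t$ is at distance $v$ from $[t_-,t_+]$, the site is at distance at least $cv-O(1)$ from $Z$, for a constant $c>0$.
\end{itemize}
So apart from $O(\sqrt R)$ sites, $X_2$ is contained in the union of the two convex sets
\[
X_+\coloneqq W^+(\rho,L)\cap\{t\geq t_++\sqrt R\},
\qquad
X_-\coloneqq W^+(\rho,L)\cap\{t\leq t_--\sqrt R\}.
\]
They have $O(R)$ sites, and they are at distance at least $c'\sqrt R$ from $Z$ and from each other, with $c'>0$.
By \ref{S:chain}, \ref{S:site}, and \ref{MI},
\[
I(Z:X_2)\leq O(\sqrt R)+I(X_+:Z)+I(X_-:ZX_+)\leq O(\sqrt R)+O(R)F(c'\sqrt R)=o(R).
\]
This proves \eqref{eq:Cut}.

\smallskip
\noindent\underline{Step 3: Conclusion.}
Adding \eqref{eq:Cut} for $i=1,\dots,k$ to \eqref{eq:OneCap} gives $\Delta(Z_k,T_p,DC_{>p})\leq\eps R$ for large $R$.
The set $Z_k$ lies over an $O(\rho)$-neighborhood of $RQ+p$, so it meets no other cap.
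Thus $Z_k\subset B\subset\{z\geq-r-\mu\rho\}$.
Since $p\in\bbZ^2$, the sets $B_*=Z_k-p$ and $D_*=DC_{>p}-p$ have the required properties.
\end{proof}

\section{Haag duality for cones}

\subsection{The proof of Theorem \ref{thm:Main}}

\begin{proof}[Proof of Theorem \ref{thm:Main}\ref{main:approx}]
We keep Notation \ref{nota:Normal}.
Fix a finite set $C$, and let $\delta$ be the infimum of $\Delta(B,C,D)$ over disjoint finite sets $B\subset K'\setminus C$ and $D\subset K^c\setminus C$.
We show that $\delta=0$.

Choose an integer $m$ larger than the diameter of $C$ such that $C+me_3\subset K$ and $(C-me_3)\cap K=\emptyset$.
Given $\eps>0$ and a large $R$, take $B_*,D_*$ from Proposition \ref{prop:Cap}.
For $0\leq j\leq n\coloneqq\lfloor(1-\kappa)R/m\rfloor$, put
\[
x_j=(jm-R)e_3,\qquad K_j=K+x_j,\qquad C_j=C+x_j,\qquad U_j=(T\cap K_j)\setminus C_j.
\]
For $j\geq1$, the set $C_j$ is contained in $K_{j-1}$, and both $C_j$ and $K_j$ are disjoint from $C_{j-1}$.
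Also $C_j\subset\{z<0\}$ when $R$ is large, because $x_j$ has height at most $-\kappa R$.
As $T=K_0\cap\{z<0\}$, we obtain a chain
\[
U_n\subset U_nC_n\subset U_{n-1}\subset U_{n-1}C_{n-1}\subset\dots\subset U_1C_1\subset T.
\]
Let $E=E(B_*TD_*)$ and $D_j=D_*\cup(T\setminus U_jC_j)$.
Apply the chain rule along this chain and drop the non-negative terms that do not add a set $C_j$.
By \ref{S:pure},
\begin{equation}\label{eq:Chain}
\eps R\geq\Delta(B_*,T,D_*)=I(T:E|B_*)\geq\sum_{j=1}^nI(C_j:E|B_*U_j)=\sum_{j=1}^n\Delta(B_*U_j,C_j,D_j).
\end{equation}

We check that each term on the right is at least $\delta$.
The set $D_*$ lies in $\{z<0\}\setminus T$, so it misses $K_0\supset K_j$.
Hence $D_j\subset K^c+x_j$.
Every point of $B_*$ is at least $\kappa R-c_0$ higher than $x_j$ and satisfies
\[
\|w\|_Q\leq R+c_0\leq\kappa^{-2}(\kappa R-c_0)
\]
for large $R$.
Hence $B_*U_j\subset K'+x_j$.
By homogeneity, \eqref{eq:Chain} gives $n\delta\leq\eps R$.
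Letting $R\to\infty$ yields $\delta\leq\eps m/(1-\kappa)$, and so $\delta=0$.

For a single state, Lemma \ref{lem:Criterion} now gives $\cA(K^c)'\subseteq\cA(K')$.
For a random state, $\Delta$ is the mean of a non-negative random variable.
For each of the countably many sets $C$, we can therefore find a sequence of pairs $(B,D)$ along which this variable tends to zero almost surely, and Lemma \ref{lem:Criterion} applies to almost every sample.
Countably many pairs of rational polyhedral cones suffice to interpolate every pair $K\Subset K'$, so one null set works for all cones.
\end{proof}

The second part follows from the first for any state, as in \cite[Thm.~2.5]{LvLN26}.

\begin{proof}[Proof of Theorem \ref{thm:Main}\ref{main:exact}]
Let $\theta<\theta'$.
If $\theta<\pi/2$, choose $\theta<\theta_1<\theta_2<\min(\theta',\pi/2)$.
Let $K,K'$ be the closed circular cones with apex $0$, the given axis direction, and half-angles $\theta_1,\theta_2$.
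Then $\Lambda_\theta\setminus K$ and $K'\setminus\Lambda_{\theta'}$ are bounded, so $\cA(\Lambda_\theta^c)'\subseteq\cA(\Lambda_{\theta'})$ by \ref{main:approx} and Lemma \ref{lem:Finite}.
If $\theta\geq\pi/2$, apply this to $\Lambda_{\theta'}^c\subset\Lambda_\theta^c$ and take commutants.
In either case,
\[
\cA(\Lambda_\theta)\subseteq\cA(\Lambda_\theta^c)'\subseteq\bigcap_{\theta'>\theta}\cA(\Lambda_{\theta'}).
\]
An increasing family $(M_\theta)$ of von Neumann algebras on a separable Hilbert space satisfies $M_\theta=\bigcap_{\theta'>\theta}M_{\theta'}$ for all but countably many $\theta$ \cite[Lem.~2.4]{LvLN26}.
This gives the result.
\end{proof}

\begin{rem}
Theorem \ref{thm:Main} contains its planar analogue.
A stack of copies of a homogeneous planar state satisfying \ref{MI} again satisfies \ref{MI}, since mutual information is additive over layers.
Now apply the theorem to a planar pointed cone, viewed as a cone in $\bbR^3$, and slice by the state of the other layers.

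Convexity cannot be dropped.
In a stack of toric codes, a non-convex cone and its widenings can meet a layer in two disjoint sectors, where duality fails \cite{Naa13,vLSW26}.
\end{rem}

\subsection{Phases and the split property}

We call an automorphism $\alpha$ \emph{quasi-local} if there is a constant $c$ such that for all disjoint finite $X,Y$ and all $a\in\fA(X)$, $b\in\fA(Y)$,
\[
\|[\alpha(a),b]\|\leq\eta(X,Y)\|a\|\|b\|,
\qquad\text{where}\qquad
\eta(X,Y)\coloneqq c\sum_{x\in X}\sum_{y\in Y}|x-y|^{-7}.
\]
Finite depth circuits and the spectral flow along a gapped path have this property \cite{BMNS12,NSY19}.
The following is a three dimensional counterpart of \cite[Prop.~1.3]{Oga22}.

\begin{prop}\label{prop:Stable}
If $\omega$ satisfies conclusion \ref{main:approx} of Theorem \ref{thm:Main} and $\alpha$ is quasi-local, then so does $\omega\circ\alpha$.
\end{prop}
\begin{proof}
The inverse $\alpha^{-1}$ obeys the same bound.
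Averaging over the unitary groups of finite subsets of $Y$ shows that for $a\in\fA(X)$, the operator $\alpha^{-1}(a)$ is within $\eta(X,Y)\|a\|$ of $\fA(Y^c)$.
This holds for infinite $X$ and $Y$ as well.
The algebras of $\omega\circ\alpha$ are $\cA_\alpha(X)\coloneqq\alpha(\fA(X))''$.

Choose pointed cones with $K\Subset K_1\Subset K_2\Subset K'$, and let $O_n$ be the ball of radius $n$ about $0$.
Let $x\in\cA_\alpha(K^c)'$ with $\|x\|\leq1$, and let $\eps>0$.
For large $n$, we have $\eta(K_1^c\setminus O_n,K)<\eps$.
Then $\|[x,v]\|\leq2\eps$ for every unitary $v\in\fA(K_1^c\setminus O_n)$.
Averaging and taking a weak limit produces a contraction $x_1\in\cA(K_1^c\setminus O_n)'$ with $\|x-x_1\|\leq2\eps$.
By hypothesis and Lemma \ref{lem:Finite}, $x_1\in\cA(K_2\cup O_n)$.

For $n'$ large enough, $\eta(K_2\cup O_n,(K'\cup O_{n'})^c)<\eps$.
By the Kaplansky density theorem and weak compactness, $x_1$ is within $\eps$ of $\cA_\alpha(K'\cup O_{n'})$.
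Averaging over the unitary group of $\alpha(\fA(O_{n'}\setminus K'))$ fixes $x$ and maps this algebra into $\cA_\alpha(K')$.
So $x$ is within $3\eps$ of $\cA_\alpha(K')$, for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Models}]
The states in \ref{cor:commuting} and \ref{cor:LTO} are periodic and pure, and they have zero correlation length by Examples \ref{ex:Commuting} and \ref{ex:LTO}.
So Theorem \ref{thm:Main} applies, and \ref{cor:phase} follows from Proposition \ref{prop:Stable}.

For the split property, we argue as in \cite{BGNW25} and \cite[\S2.3]{NPW26}.
Choose a pointed $K_1$ with $K\Subset K_1\Subset K'$.
Cutting off a bounded tip of $K$ by a plane leaves a convex set $K_0$ with $d(K_0,K_1^c)>s$.
Thus $\omega$ is a product state on $\fA(K_0)\otimes\fA(K_1^c)$.
By purity, $\cA(K_0\cup K_1^c)$ is a factor, so it acts faithfully on the cyclic subspace of $\Omega$.
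It is therefore naturally isomorphic to $\cA(K_0)\,\overline\otimes\,\cA(K_1^c)$.
Tensoring with the matrix algebra $\fA(K\setminus K_0)$ gives the same statement for $K$.
For commuting factors, such an isomorphism implies the existence of an interpolating type I factor \cite[Cor.~1(iv)]{DL83}.
This factor lies between $\cA(K)$ and $\cA(K_1^c)'\subseteq\cA(K')$.
\end{proof}

\section{A counterexample in four dimensions}

We now prove Theorem \ref{thm:Four}, writing points of $\bbZ^4$ as $(w,z)\in\bbZ^3\times\bbZ$.
The model is a $\bbZ/2$ gauge theory on a disjoint union of 2-complexes, one for each $n\in\bbZ$.
Each complex is a horizontal copy of $\bbZ^3$ carrying two identical systems of vertical fins.
Both systems reach infinity inside the cone $K$, but they are joined only through the horizontal base.
The arithmetic in the construction keeps the number of qubits per site bounded.

\subsection{The model}

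\begin{construction}\label{con:Fins}
Choose a triple $\alpha$ of $7$-adic integers and a $3$-adic integer $\beta$ according to Haar measure.
Identify the nine base-$9$ digits with the nine triples $(u,v,u+v)$ with $u,v\in\{1,2,3\}$.
Such a triple has entries in $\{1,\dots,6\}$ and is determined by any two of them.
For $n\in\bbZ$ and $j\geq0$, let $a_j(n)$ be the triple representing the $j$-th base-$9$ digit of $n+\beta$.
For $w\in\bbZ^3$, let $w_j\in\{0,\dots,6\}^3$ be the triple of $j$-th base-$7$ digits of $w+\alpha$.

Call $w$ a \emph{$k$-node of layer $n$} if $w_j=a_j(n)$ for $j<k$ and $w_k=(0,0,0)$.
Its \emph{parent} is the $(k+1)$-node obtained by changing $w_k$ to $a_k(n)$ and $w_{k+1}$ to $(0,0,0)$.
Join $w$ to its parent by the shortest lattice path that adjusts the three coordinates one after another, and call this a \emph{$k$-path}.
It stays in the cube of side $7^{k+2}$ on which the digits beyond position $k+1$ are constant.
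That cube contains $7^3$ of the $k$-nodes of layer $n$.

Take the abstract disjoint union of these paths for all $k\geq 0$, and glue them only at common end nodes.
This gives a forest $\mathsf T_n$ with a map $\pi$ to the cubic lattice $\bbZ^3$.
Define the \emph{fin}
\[
\mathsf F_n\coloneqq\bigcup_{k\geq0}\ \bigcup_{k\text{-paths }\sigma}\sigma\times[0,9^k]\ \subset\ \mathsf T_n\times[0,\infty),
\]
subdivided into unit squares.
Let $\mathsf X_n$ be the 2-skeleton of the cubic lattice $\bbZ^3$, which we call the \emph{base}, with two copies of $\mathsf F_n$ attached along $\mathsf T_n\times\{0\}$ by $\pi$.
Map $\mathsf X_n$ to $\bbR^4$ by placing the base at height $z=n$ and sending $(x,h)\in\mathsf F_n$ to $(\pi(x),n+h)$.
\end{construction}

\begin{lem}\label{lem:Complex}
The complexes $\mathsf X_n$ have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{X:bounded}
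The vertex degrees of $\bigsqcup_n\mathsf X_n$, and the number of its vertices mapped to any one site, are bounded by an absolute constant.
\item\label{X:cycles}
Every finite mod $2$ cycle in $\mathsf X_n$ is a sum of boundaries of squares.
\item\label{X:end}
Every finite set of edges of $\mathsf X_n$ is avoided by a connected subgraph containing all but finitely many vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $w$ lies on a $k$-path of layer $n$.
Two of its coordinates each agree with the corresponding coordinate of an endpoint of the path.
In these two coordinates, the digits in positions $j<k$ are those of $a_j(n)$, and the first zero digit is in position $k$ or $k+1$.
So $w$ allows at most six choices for the pair of coordinates together with $k$, and each choice determines $n$ modulo $9^k$.
Given $k$ and $n$, at most $7^3$ of the $k$-paths pass through $w$.
This bounds the degrees.
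If the strip over such a path has a vertex above its base at $(w,z)$, then $0<z-n\leq9^k$, which determines $n$.
This proves \ref{X:bounded}.

Any cycle can be pushed down to the base across squares of the fins, and the base is simply connected.
This proves \ref{X:cycles}.
By the count above, only finitely many vertices of $\mathsf X_n$ lie over a given cube in $\bbZ^3$.
All other vertices can be joined vertically to the base outside this cube, and that part of the base is connected.
This proves \ref{X:end}.
\end{proof}

Put a qubit on each edge of $\bigsqcup_n\mathsf X_n$, and assign it to the site of the endpoint with smaller coordinates.
The stabilizers are the products of Pauli $X$ over the edges at a vertex and the products of Pauli $Z$ around a square.
Add idle qubits, each stabilized by $Z$, so that all sites have the same dimension.
By Lemma \ref{lem:Complex}\ref{X:bounded}, the projections onto the $+1$ eigenspaces define a commuting projector Hamiltonian of bounded range and local dimension.
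Up to the labeling of qubits within a site, a translation only shifts $(\alpha,\beta)$, so the model is stationary.

\subsection{The proof of Theorem \ref{thm:Four}}

\begin{proof}
Consider a finitely supported Pauli operator commuting with all stabilizers.
In each $\mathsf X_n$, its $Z$-part is a cycle, and so is a product of square stabilizers by Lemma \ref{lem:Complex}\ref{X:cycles}.
Its $X$-part is a cochain vanishing on all squares, hence on all cycles.
It is therefore the coboundary of a $\bbZ/2$-valued function on vertices.
By Lemma \ref{lem:Complex}\ref{X:end}, this function is constant outside a finite set, so we may take it to be finitely supported.
Thus the $X$-part is a product of vertex stabilizers.

It follows that there is exactly one frustration-free state $\omega$.
By Example \ref{ex:Commuting}, it is pure with zero correlation length.
It is homogeneous by stationarity.

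Fix a sample and consider $\mathsf X_{-1}$.
In one copy of the fin, start above a $0$-node and follow its ancestors.
Travel along the $k$-path at $h=9^k$, and then climb above the parent to $h=9^{k+1}$.
During this stage, $|w|=O(7^k)$ and $z\geq9^k-1$.
Hence a tail $\lambda$ of this ray lies in $K$.
Let $\lambda'$ be the same tail in the other copy of the fin, and let $v,v'$ be the initial vertices of $\lambda,\lambda'$.
Choose a finite path $\sigma$ from $v$ to $v'$, and let $Z_\sigma$ be the product of Pauli $Z$ along it.

Let $a\in\fA(K^c)$ be local.
By Lemma \ref{lem:Complex}\ref{X:end}, there is a path $\sigma'$ from $v$ to $v'$ which runs out along $\lambda$, crosses over far away, returns along $\lambda'$, and avoids the support of $a$.
Since $\sigma+\sigma'$ is a cycle, $Z_\sigma\Omega=Z_{\sigma'}\Omega$, and so
\[
\langle Z_\sigma\Omega,aZ_\sigma\Omega\rangle=\omega(a).
\]
Therefore $a\Omega\mapsto aZ_\sigma\Omega$ extends to a partial isometry $x\in\cA(K^c)'$ with $x\Omega=Z_\sigma\Omega$.

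Now let $P$ be a Pauli operator supported in $\bbH$.
If $\langle Z_\sigma\Omega,P\Omega\rangle\neq0$, then $Z_\sigma P$ commutes with all vertex stabilizers.
The $Z$-part of $P$ in $\mathsf X_{-1}$ then has boundary $v+v'$, so it contains a path from $v$ to $v'$.
But the two fins meet only in the base, which has height $-1$, so no such path uses only edges assigned to $\bbH$.
Hence $x\Omega$ is a unit vector orthogonal to $\cA(\bbH)\Omega$, and $x\notin\cA(\bbH)$.
\end{proof}

\begin{rem}
The example explains why three is the critical dimension.
Over a base of dimension $d-1$, a fin of linear size $L$ has area of order $L^2$ and is needed once per base volume $L^{d-1}$.
The resulting density $L^{3-d}$ is summable over dyadic scales exactly when $d\geq4$.
\end{rem}

\begin{question}
Does approximate Haag duality for pointed cones hold for every \emph{periodic} pure state with zero correlation length in dimension $d\geq4$?
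\end{question}

\end{document}
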